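\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\op}{\operatorname{op}_h}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sp}{\mathbf{S}^2}
\begin{document}

\title{The averaging formula for the Schr\"odinger flow\\ beyond Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maci\`a proved that on a Zoll manifold, at time scales $\alpha_h=o(h^{-2})$, the semiclassical measure of a solution to the Schr\"odinger equation is the average of the initial measure along the geodesic flow. We construct smooth metrics on the two-sphere, arbitrarily close to the round one, which are not Zoll and for which this formula gives the limit of the position densities at \emph{every} time scale, with no non-resonance condition on the data. At all polynomial time scales it holds in phase space, subject to one linear condition on the symbol in each energy level. That condition cannot be dropped: a positively curved sphere on which the formula holds for all symbols, at a single time scale, is Zoll. In any dimension, we show that the formula holds at some time scale exactly when the Birkhoff averages of the symbol converge uniformly.\medskip

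\noindent\textbf{Mathematics Subject Classification:} Primary 81Q20; Secondary 37J40, 53C22, 58J47.
\end{abstract}

\section{Introduction}

A quantum particle of high energy on a closed Riemannian manifold $(M,g)$ follows a geodesic for a bounded time. Over a long time, the simplest guess is that it visits each region as often as that geodesic does. This article is concerned with the manifolds and the time scales for which the guess is correct.

Let $(u_h)$ be a bounded sequence in $L^2(M)$ with semiclassical measure $\mu_0$, and let $\alpha_h\to\infty$ as $h\to0^+$. By \cite{Ma}, along a subsequence there is $\mu\in L^\infty(\R;\mathcal M_+(T^*M))$ such that
\begin{equation}\label{conv}
\int_\R\varphi(t)\big(\op(a)e^{i\alpha_hht\Delta/2}u_h\,|\,e^{i\alpha_hht\Delta/2}u_h\big)\,dt\longrightarrow\int_\R\varphi(t)\int_{T^*M}a\,d\mu(t)\,dt
\end{equation}
for all $\varphi\in L^1(\R)$ and $a\in C_c^\infty(T^*M)$. Denote the geodesic flow by $\phi_s$, and put
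\[
a_T:=\frac1T\int_0^Ta\circ\phi_s\,ds,\qquad \av a:=\lim_{T\to\infty}a_T .
\]
The guess is then the \emph{averaging formula}
\begin{equation}\label{AF}
\int_{T^*M}a\,d\mu(t)=\int_{T^*M}\av a\,d\mu_0\qquad\text{for a.e. }t\in\R .
\end{equation}

\noindent\textbf{Zoll manifolds.} Maci\`a \cite[Theorem 4]{Ma} proved (\ref{AF}) when all the geodesics of $M$ are closed, $\alpha_h=o(h^{-2})$, and $\mu_0$ does not charge the zero section. Maci\`a and Rivi\`ere \cite{MR} showed that at the scale $h^{-2}$ the measure is transported by a second Hamiltonian flow, which is nontrivial on certain Zoll surfaces. On compact rank-one symmetric spaces the formula holds at all scales. To our knowledge, it has not been established for all data on any closed manifold which is not Zoll, even for functions $a$ of position alone.\medskip

\noindent\textbf{Resonances and tunnelling.} There are two obstacles. The first is resonance. On the flat torus, $\mu$ is not determined by $\mu_0$ when $\mu_0$ charges a rational direction \cite{Ma}. The missing information is described in \cite{AM}, and in \cite{AFM} for other integrable systems. Resonant tori appear in an integrable flow as soon as its rotation number varies. The second obstacle is tunnelling. At very long times, two nearly equal eigenvalues can carry mass between regions which no geodesic connects.\medskip

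\noindent\textbf{Beyond Zoll manifolds.} Our main result, Theorem \ref{ThmMain}, is that both obstacles can be overcome on spheres which are not Zoll. We replace the resonant tori of an integrable flow by chains of islands with unbroken separatrices, and repeat the operation indefinitely, also inside the islands. The Diophantine tori that remain confine the solutions for polynomial times. Tunnelling is excluded by a choice of parameters. Two further results describe the limits of such a construction. Theorem \ref{ThmCrit} is a necessary and sufficient condition for (\ref{AF}) to hold at some scale, and Theorem \ref{ThmConv} is a converse to Maci\`a's theorem.

Several of the tools have earlier sources. Normal forms at Diophantine tori go back to Colin de Verdi\`ere \cite{CdV} and Popov \cite{Po}. The variation of eigenvalues with a parameter was used to localize eigenfunctions by Hassell \cite{Has} and by Gomes and Hassell \cite{GH}. Nested islands belong to the picture of zero entropy dynamics of Franks and Handel \cite{FH}. We pass from Hamiltonians to metrics by a Nash--Moser argument modelled on Guillemin's construction of Zoll metrics \cite{Gu}. Arguments of this kind have recently produced complicated dynamics near the round sphere \cite{Rich,Ent}, and Section \ref{SecReal} proves the version needed here.\medskip

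\noindent\textbf{Notation and conventions.} The manifold $M$ is closed and connected, and $P:=\sqrt{-\Delta}$. A \emph{symbol} is a real function in $C_c(T^*M\setminus0)$. We write $\iota(x,\xi):=(x,-\xi)$, and call a function \emph{even} or \emph{odd} according to its parity under $\iota$.

The space of rays of $T^*M\setminus0$ is denoted by $Y$ and identified with $S^*M$. A \emph{Hamiltonian} is a smooth positive function on $T^*M\setminus0$, homogeneous of degree one. It induces a flow on $Y$. Invariant measures on $Y$ are always probability measures. For $a\in C(Y;\R)$ and a compact invariant set $\mathcal K$, we put
\[
\osc(a,\mathcal K):=\sup\Big|\int a\,d\nu-\int a\,d\nu'\Big|,
\]
where $\nu,\nu'$ range over the invariant measures carried by $\mathcal K$.

\section{Statement of the results}

Initial data $(u_h)$, indexed by any sequence $h\to0^+$, are \emph{admissible} if they satisfy the hypotheses of \cite[Theorem 4]{Ma}. That is, they are bounded in $L^2(M)$, they satisfy
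\[
\lim_{R\to\infty}\limsup_{h\to0^+}\|\mathbf 1_{[R,\infty)}(hP)u_h\|=0,
\]
and they have a semiclassical measure $\mu_0$ with $\mu_0(\{\xi=0\})=0$. A \emph{time scale} is a positive function $\alpha_h$ tending to infinity as $h\to0^+$. We say that \emph{the averaging formula holds for $a$ at the scale $\alpha_h$} if $\av a$ exists at every point and (\ref{AF}) is true for all admissible data and all limits (\ref{conv}).

\begin{theorem}\label{ThmCrit}
For a symbol $a$ on a closed manifold of any dimension, the following are equivalent.

i) The averaging formula holds for $a$ at some time scale.

ii) It holds for $a$ at every time scale $\alpha_h=o(\log(1/h))$.

iii) The averages $a_T$ converge uniformly.
\end{theorem}

Our main theorem provides manifolds, other than Zoll manifolds, on which the formula holds far beyond these short scales.

\begin{theorem}\label{ThmMain}
Every $C^\infty$ neighborhood of the round metric on $\Sp$ contains a smooth metric $g$, with a closed geodesic $\gamma_0\subset S^*\Sp$, such that the following hold.

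i) The averaging formula holds for every even symbol at every time scale. In particular, for all $\alpha_h\to\infty$, all admissible data, all $a\in C(\Sp)$ and all $\varphi\in L^1(\R)$,
\begin{equation}\label{dens}
\lim_{h\to0^+}\int_{\R\times\Sp}\varphi(t)a(x)\,|e^{i\alpha_hht\Delta/2}u_h|^2\,d\mathrm{vol}_g\,dt=\int_\R\varphi\,dt\int_{T^*\Sp}\av a\,d\mu_0 .
\end{equation}

ii) If $\alpha_h=O(h^{-N})$ for some $N$, the formula holds for every symbol $a$ such that, for each $r>0$, the functions $a(x,r\xi)$ and $a(x,-r\xi)$ have the same mean on $\gamma_0$.

iii) The metric $g$ is not Zoll. In fact, two closed geodesics with different images cannot be joined by a continuous family of closed geodesics.
\end{theorem}

Part i) places no upper bound on $\alpha_h$. Part ii) covers the non-semiclassical equation, which corresponds to $\alpha_h=1/h$, and the critical scale $h^{-2}$ of \cite{MR}. It applies, for instance, to every symbol that vanishes on the covectors tangent to one closed curve. The next result shows that the condition on $\gamma_0$ could not be avoided by a better construction near the round metric.

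\begin{theorem}\label{ThmConv}
Let $g$ be a metric of positive curvature on $\Sp$. If the averaging formula holds for all symbols at some time scale, then every geodesic of $g$ is closed.
\end{theorem}

Pries \cite{Pr} obtained the same conclusion for surfaces whose geodesic flow is equicontinuous, a stronger dynamical assumption than condition iii) of Theorem \ref{ThmCrit}. Other characterizations of Zoll manifolds are given in \cite{HPT}.

\begin{remark}
We do not know whether Theorem \ref{ThmConv} extends to all closed manifolds, and in particular to two-dimensional tori. Nor do we know whether Theorem \ref{ThmMain} has an analytic or a higher-dimensional analogue.
\end{remark}

\section{Semiclassical measures and Birkhoff averages}

We use the semiclassical calculus of \cite{Zw}, including the class $S_{1/4}$ of symbols which lose $h^{-1/4}$ with each derivative. The following facts are standard.

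\begin{itemize}
\item[(A)] For a.e.\ $t$, the measure $\mu(t)$ is invariant under $\phi_s$, and its projection on $M$ is the limit of the position densities \cite[Theorems 1 and 2]{Ma}. Since functions of $hP$ commute with the evolution, $\|\xi\|_x$ has the same distribution under $\mu(t)$ and under $\mu_0$.

\item[(B)] If $b_h$ is bounded in $S_{1/4}$ and has support in a fixed compact set, then $\|\op(b_h)\|\le\sup|b_h|+o(1)$.

\item[(C)] For $b\in C_c^\infty(T^*M\setminus0)$ there is $c>0$ such that, uniformly for $|s|\le c\log(1/h)$, the symbols $b\circ\phi_s$ are bounded in $S_{1/4}$ and
\[
e^{-ish\Delta/2}\op(b)e^{ish\Delta/2}=\op(b\circ\phi_s)+o(1)
\]
in norm (see \cite{DG}).

\item[(D)] If $\int a\,d\nu\in[c_1,c_2]$ for every invariant probability measure $\nu$ on a compact invariant set $\mathcal K$, then $a_T(\mathcal K)\subset[c_1-o(1),c_2+o(1)]$ as $T\to\infty$. Indeed, every limit of normalized measures on long orbit segments is invariant.
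\end{itemize}

\begin{proof}[Proof of Theorem \ref{ThmCrit}]
Assume iii). Then $\av a$ is an invariant symbol. Choose $b\in C_c^\infty(T^*M\setminus0)$ with $|b-\av a|\le\eta$, so that $|b\circ\phi_s-b|\le2\eta$ for all $s$. If $\alpha_h=o(\log(1/h))$, then (B) and (C) give $|\int b\,d\mu(t)-\int b\,d\mu_0|\le C\eta$. By (A), $\int a\,d\mu(t)=\int\av a\,d\mu(t)$. Letting $\eta\to0$ proves ii), and ii) implies i).

Assume i), and let $\rho_n\to\rho$ in $T^*M\setminus0$. Take wave packets centered at $\rho_n$, with $hP$-spectrum in a fixed compact set. Along a subsequence in $h$ they have a limit $\mu^n$, and $\int a\,d\mu^n(t)=\av a(\rho_n)$. By a diagonal argument, every weak limit of the $\mu^n$ arises from admissible data with $\mu_0=\delta_\rho$. Hence $\av a(\rho_n)\to\av a(\rho)$. Thus $a-\av a$ is continuous, and its integral against every invariant probability measure vanishes by dominated convergence. Now (D) gives iii).
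\end{proof}

\section{Averaging formulae}

In this section $M=\Sp$ and $g=e^{2f}g_0$, where $g_0$ is the round metric. We give conditions which imply (\ref{AF}) at polynomial scales, and then at all scales.

A \emph{chart} is a system of homogeneous symplectic coordinates $(\varphi,I)\in\T^2\times\Gamma$ on an open cone of $T^*M\setminus0$, where $\Gamma\subset\R^2$ is an open convex sector. A torus in $Y$ is a \emph{barrier} for a Hamiltonian $H$ if it has the following form in some chart. It is given by $\ell(I)=0$, with $\ell$ linear, one has
\[
H=H_0(I)+O(\ell^\infty),
\]
and the frequency $\omega=\nabla H_0|_{\ell=0}$ is Diophantine: $|k\cdot\omega|\ge c|k|^{-r}$ for some $c,r>0$ and all $k\in\mathbf Z^2\setminus0$. The \emph{cells} of a finite set of disjoint barriers are the closures of the components of the complement. For now $H=\|\xi\|_x$.

Fix a compact interval $J\subset(0,\infty)$, and put $\Pi_h:=\mathbf 1_J(hP)$.

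\begin{lemma}\label{LemBar}
Let $B$ be a classical pseudodifferential operator of order zero, with real principal symbol $b\in C^\infty(Y)$. Suppose that $b$ is within $\eta$ of a constant on each cell of some finite set of disjoint barriers. Then for every $N$ there are operators $B_h$ on the range of $\Pi_h$ such that
\[
\|\Pi_hB\Pi_h-B_h\|\le\eta+o(1),\qquad\|[B_h,\Delta]\|=O(h^N).
\]
\end{lemma}

\begin{proof}
Work near one barrier, with $\|\xi\|_x$ near $J$. The chart is quantized by a microlocally unitary Fourier integral operator with values in Floquet periodic functions on $\T^2$ (see \cite{CdV,Po} and \cite[Section 2]{HS}). It conjugates $-h^2\Delta$ to an operator with real Weyl symbol $H_0^2+O(\ell^\infty)+hq_1+h^2q_2+\cdots$.

Let $q(\varphi,I)$ be smooth, with mean $\bar q(I)$ in $\varphi$. The equation
\[
\nabla(H_0^2)\cdot\partial_\varphi s=q-\bar q+O(\ell^\infty)
\]
has a smooth solution. One finds its Taylor coefficients in $\ell$ successively, by inverting $\omega\cdot\partial_\varphi$ on functions of mean zero, and then applies Borel's lemma. Conjugation by $\exp(ih^{j-1}\op(s_j))$, for a suitable real $s_j$, therefore makes the coefficient of $h^j$ independent of $\varphi$ modulo $O(\ell^\infty)$. After $N+1$ steps the operator is microlocally
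\[
F_h(hD_\varphi)+\op(r_h)+O(h^{N+2}),
\]
where $r_h$ vanishes to infinite order on $\ell=0$, uniformly in $h$.

Let $c_\pm$ be the constants of the cells on the sides $\pm\ell>0$. Let $\beta$ be smooth and monotone, with $\beta(s)=c_\pm$ for $\pm s\ge1$. The multiplier $\beta(h^{-1/4}\ell(hD_\varphi))$ commutes with $F_h(hD_\varphi)$. Its commutator with $\op(r_h)$ is $O(h^\infty)$, because every term of the expansion is supported in $|\ell|\le h^{1/4}$.

Transport this multiplier back to $M$. Microlocally off the barrier it equals the scalar $c_+$ or $c_-$ modulo $O(h^\infty)$. The operators so attached to the barriers, and the constants attached to the cells, thus agree on overlaps. A microlocal partition of unity glues them to an operator $\widetilde B_h$ with symbol in $S_{1/4}$. Near $\{\|\xi\|_x\in J\}$, this operator commutes with $h^2\Delta$ modulo $O(h^{N+2})$, and its symbol is within $\eta+o(1)$ of $b$. By (B), we may take $B_h=\Pi_h\widetilde B_h\Pi_h$.
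\end{proof}

Longer times require information on nearly equal eigenvalues. For real $f,w\in C^\infty(M)$ and an integer $n\ge2$, consider the following condition on the metric $e^{2f}g_0$.

\begin{itemize}
\item[$(R_n)$] For every closed interval $\mathcal I\subset[1,n]$ of length at most $n^{-8}$, and all unit vectors $u,u'$ in the range of $\mathbf 1_{\mathcal I}(-\Delta)$,
\[
|(wu|u)-(wu'|u')|<1/n .
\]
\end{itemize}

\begin{lemma}\label{LemRep}
Condition $(R_n)$ is open in $(f,w)$. If $f_\tau$ depends smoothly on $\tau$ near a compact interval, then the set of $\tau$ in that interval for which $(f_\tau,\partial_\tau f_\tau)$ fails $(R_n)$ has measure $O(n^{-2})$. The constant is locally uniform in additional smooth parameters.
\end{lemma}

\begin{proof}
Along a convergent sequence of pairs that fail $(R_n)$, the intervals $\mathcal I$ and the vectors $u,u'$ have convergent subsequences. So the limit fails $(R_n)$, which proves openness.

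Put $w=\partial_\tau f_\tau$ and $s=n^{-6}$. Let $S_j(\tau)$ be the sum of the first $j$ eigenvalues $\lambda_1\le\dots\le\lambda_j$ of $-\Delta$. Only indices $j\le Cn$ matter. The Dirichlet integral $\mathcal D$ is conformally invariant, so by the min-max principle $S_j$ has Lipschitz constant $O(n^2)$. Consequently
\begin{equation}\label{second}
d_j(\tau):=2S_j(\tau)-S_j(\tau+s)-S_j(\tau-s)\quad\text{satisfies}\quad\int d_j\,d\tau=O(s^2n^2)=O(n^{-10}).
\end{equation}

Multiplication by $e^{f_\tau-f_{\tau\pm s}}$ is unitary between the $L^2$ spaces at $\tau$ and at $\tau\pm s$. For a unit vector $u$ with spectrum in $[0,Cn]$,
\[
\mathcal D(e^{f_\tau-f_{\tau\pm s}}u)=\mathcal D(u)\mp2s\operatorname{Re}(-\Delta u|wu)+O(s^2n).
\]
Recall that $S_j$ is the minimum of $\sum\mathcal D(u_i)$ over orthonormal $j$-tuples. Using the first $j$ eigenfunctions at $\tau$ as trial functions, we get $d_j\ge-Cn^{-10}$.

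Suppose that $(R_n)$ fails at $\tau$, with $(wu|u)-(wu'|u')\ge1/n$. Let $j$ be the first index with $\lambda_j\in\mathcal I$. Replace the $j$th trial function by $u$ at $\tau+s$, and by $u'$ at $\tau-s$. For large $n$ this gives
\[
d_j(\tau)\ge2s\lambda_j/n-Cn^{-8}\ge n^{-7}.
\]
By (\ref{second}) and Chebyshev's inequality, this happens on a set of measure $O(n^{-3})$ for each $j$. Sum over $j\le Cn$.
\end{proof}

We call $a\in C(Y;\R)$ \emph{confined} if for every $\eta>0$ there is a finite set of disjoint barriers with $\osc(a,\mathcal K)<\eta$ on each cell $\mathcal K$. We call it \emph{resolved} if for every $\eta>0$ there is $w\in C^\infty(M;\R)$ such that $(f,w)$ satisfies $(R_n)$ for all large $n$, and $|\int(a-w)\,d\nu|<\eta$ for every invariant measure $\nu$. Both properties pass to uniform limits.

\begin{proposition}\label{PropAv}
Let $a$ be confined and let $\chi\in C_c^\infty(0,\infty)$ be real. Then the averaging formula holds for $\chi(\|\xi\|_x)a$ at every scale $\alpha_h=O(h^{-N})$. If $a$ is also resolved, it holds at every time scale.
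\end{proposition}

\begin{proof}
By (D), applied on each cell, $a_T$ is uniformly Cauchy. Its limit $\av a$ varies by less than $\eta$ on each cell associated with $\eta$. Choose $b\in C^\infty(Y;\R)$ with $|b-\av a|\le\eta$, and an operator $B$ with principal symbol $b$. Choose $J$ with $\operatorname{supp}\chi$ in its interior, and put
\[
A:=\Pi_hB\Pi_h,\qquad A(s):=e^{-is\Delta}Ae^{is\Delta}.
\]
Lemma \ref{LemBar} gives, for every $N$,
\begin{equation}\label{poly}
\sup_{|s|\le h^{-N}}\|A(s)-A\|\le4\eta+o(1).
\end{equation}
Apply this to $(A(s)\chi(hP)u_h|u_h)$ with $s=\alpha_hht/2$, and note that $(1-\Pi_h)B\chi(hP)=o(1)$. At a polynomial scale we obtain $|\int\chi b\,d\mu(t)-\int\chi b\,d\mu_0|\le C\eta$. As in the proof of Theorem \ref{ThmCrit}, letting $\eta\to0$ gives (\ref{AF}).

Now let $a$ be resolved, and let $w$ correspond to $\eta$. It suffices to prove (\ref{poly}) for all $s\in\R$, with another constant. Put
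\[
\delta:=h^{17},\qquad \pi_E:=\Pi_h\mathbf 1_{[E,E+\delta]}(-\Delta).
\]
Condition $(R_n)$, with $n$ of order $h^{-2}$, provides a piecewise constant function $c(E)$ such that $\|\pi_E(w-c(E))\pi_E\|=o(1)$ uniformly in $E$.

By (D), we have $|(b-w)_T|\le3\eta$ for some fixed $T$. For $0\le t\le T$, the operator $e^{itP}$ acts on the range of $\pi_E$ as a scalar, up to $o(1)$. We may therefore average $B-w$ under this group. Egorov's theorem and (B) give $\|\pi_E(B-w)\pi_E\|\le3\eta+o(1)$. Define
\[
\bar A:=\frac1\delta\int\pi_EB\pi_E\,dE,\qquad D:=\frac1\delta\int c(E)\pi_E\,dE .
\]
Since $\delta^{-1}\int\|\pi_Eu\|^2dE=\|\Pi_hu\|^2$, the Cauchy--Schwarz inequality yields $\|\bar A-D\|\le3\eta+o(1)$.

In a basis of eigenfunctions, $\bar A$ is obtained by multiplying the entries of $A$ by $(1-|\lambda_j-\lambda_k|/\delta)_+$. Hence
\[
\bar A=\int_\R\frac{1-\cos s}{\pi s^2}\,A(s/\delta)\,ds .
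\]
The weight is a probability density, so (\ref{poly}) with $N=18$ gives $\|\bar A-A\|\le4\eta+o(1)$. Thus $\|A-D\|\le7\eta+o(1)$. The operator $D$ commutes exactly with $\Delta$, and therefore $\|A(s)-A\|\le14\eta+o(1)$ uniformly in $s\in\R$.
\end{proof}

\section{From Hamiltonians to metrics}\label{SecReal}

Identify $Y$ with the round cosphere bundle of $\Sp$, with contact form $\vartheta_0$, and identify Hamiltonians with their restrictions to $Y$. The flow of $H$ is the Reeb flow of $\vartheta_0/H$. The metric $e^{2f}g_0$ corresponds to the form $e^f\vartheta_0$. Its geodesic vector field and flow on $Y$ are denoted by $X_f$ and $\phi^f_t$.

\begin{proposition}\label{PropReal}
There are a $C^\infty$ neighborhood $\mathcal U$ of $1$ among even Hamiltonians, and smooth maps $H\mapsto f(H)\in C^\infty(\Sp)$ and $H\mapsto\Phi(H)\in\operatorname{Diff}(Y)$ on $\mathcal U$, such that $f(1)=0$ and
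\[
\Phi\circ\iota=\iota\circ\Phi,\qquad\Phi^*(e^f\vartheta_0)=\vartheta_0/H .
\]
If $w=Df(H)\dot H$, then for every measure $\nu$ invariant under the flow of $H$,
\begin{equation}\label{speed}
\int w\circ\Phi\,d\nu=-\int\dot H/H\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
We use the Nash--Moser theorem in the following form \cite[III.1.1.3]{Ham}: a smooth tame map between tame spaces, whose derivative has a smooth tame family of right inverses, has a local smooth right inverse. Apply it to $(f,\Phi)\mapsto\Phi^*(e^f\vartheta_0)$. Here $\Phi$ is near the identity and commutes with $\iota$, and the target consists of the one-forms $\beta$ with $\iota^*\beta=-\beta$.

Put $\vartheta=e^f\vartheta_0$, $W=\dot\Phi\circ\Phi^{-1}$ and $G=\vartheta(W)$. The derivative is $\Phi^*(\dot f\vartheta+dG+i_Wd\vartheta)$. Evaluating this on the Reeb field and integrating will give (\ref{speed}). To solve $\dot f\vartheta+dG+i_Wd\vartheta=\beta$, it suffices to solve
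\begin{equation}\label{lin}
X_fG+\dot f=v,\qquad v:=\beta(X_f),
\end{equation}
since the component of $W$ in $\ker\vartheta$ is then determined algebraically. In (\ref{lin}), $v$ is even, $G$ must be odd, and $\dot f$ must be a function on $\Sp$.

\emph{Reduction to positive modes.} Expand functions on $Y$ in Fourier series under the rotations $r_\theta$ of the fibers, which do not depend on $f$. Let $\Pi_+$ be the projection on the modes $m>0$. Let $\mathcal H$ be the space of smooth even functions in its range. The field $X_f$ sends the mode $m$ to the modes $m\pm1$ \cite{GK}.

Suppose that $G'$ is odd and complex, with $\Pi_+X_fG'=\Pi_+v$. Then the real function $G=\Pi_+G'+\overline{\Pi_+G'}$ satisfies the same equation. So $v-X_fG$ is real and has no positive modes, and hence is a function on $\Sp$. It is thus enough to find smooth tame right inverses of
\[
T_f:=\Pi_+X_f:C^\infty_{\rm odd}(Y;\mathbf C)\to\mathcal H .
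\]

For $f=0$ we use the Funk transform, which is invertible on antipodally even functions on $\Sp$ with a fixed loss of derivatives. It gives $\dot f$ with the same means as $v$ on all great circles. The odd part of $\frac1{2\pi}\int_0^{2\pi}t\,(v-\dot f)\circ\phi_t^0\,dt$ then defines a tame right inverse $S_0$ of $T_0$.

\emph{A parametrix.} Let $V$ generate $r_\theta$. On the round sphere $d\phi_t^0V=\cos t\,V+\sin t\,X_\perp$, where $X_0,X_\perp,V$ is the usual orthonormal frame. So for each covector $\zeta\ne0$ on $Y$ there is a time $t\in[0,2\pi]$ at which $|\zeta(X_0)|-\zeta(d\phi^0_tV)\ge|\zeta|$. It follows that
\begin{equation}\label{cone}
|\zeta(X_f)|-\zeta(d\phi_t^fV)\ge|\zeta|/2
\end{equation}
for nearby covectors and times, and for small $f$.

Using a fine partition of unity $\chi_j$ and Fourier series in local coordinates $z_j$, write
\[
v=\sum_{j}\sum_{k\in\mathbf Z^3}c_{jk}(v)e_{jk},\qquad e_{jk}=\chi_je^{ik\cdot z_j},\qquad|c_{jk}(v)|\le C\|v\|_0 .
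\]
Here $\|\cdot\|_r$ is the $C^r$ norm. By compactness we can choose $\kappa_{jk}\in C_c^\infty(\R)$ of integral one, from a fixed finite set, so that (\ref{cone}) holds for $\zeta=k\cdot dz_j$ on $\operatorname{supp}\chi_j$ and $t\in\operatorname{supp}\kappa_{jk}$. Let $E_fv$ be the odd part of
\[
-\sum_{j,k}c_{jk}(v)\int\kappa_{jk}(t)\int_0^te_{jk}\circ\phi_s^f\,ds\,dt .
\]
Grouping the terms with equal $\kappa_{jk}$ shows that $E_f$ is a smooth tame family. On $\mathcal H$ we have $T_fE_f=1-R_f$, where
\[
R_fv=\sum_{j,k}\sum_{m=2,4,\dots}c_{jk}(v)J_{jkm},\qquad J_{jkm}(y)=\frac1{2\pi}\iint\kappa_{jk}(t)\,e_{jk}(\phi_t^fr_\theta y)\,e^{-im\theta}\,d\theta\,dt .
\]
The derivatives of the phase in $t$ and $\theta$ are $\zeta(X_f)$ and $\zeta(d\phi_t^fV)-m$. By (\ref{cone}), its gradient has size at least $c(|k|+m)$.

Differentiate $r$ times in $y$. In a term where $p$ of these derivatives fall on the exponential, integrate by parts $p+5$ times. The resulting products of derivatives of the flow have total order at most $r+5$, counting only derivatives beyond the first in each factor. Interpolation gives
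\[
\|J_{jkm}\|_r\le C_r(|k|+m)^{-5}(1+\|f\|_{r+r_0})
\]
for a fixed $r_0$ and bounded $\|f\|_{r_0}$. Summing, we get $\|R_fv\|_r\le C_r(1+\|f\|_{r+r_0})\|v\|_0$.

\emph{Correction.} We have $T_f(E_f+S_0R_f)=1+K_f$, where $K_f=(T_f-T_0)S_0R_f$ is a smooth tame family. After increasing $r_0$,
\[
\|K_fv\|_r\le C_r(1+\|f\|_{r+r_0})\|v\|_0,\qquad\|K_fv\|_0\le C\|f\|_{r_0}\|v\|_0 .
\]
For small $f$, the second bound lets us invert $1+K_f$ in $C^0$. The first bound and the identity $(1+K_f)^{-1}=1-K_f(1+K_f)^{-1}$ show that the inverse is continuous and tame on $\mathcal H$. It is then smooth tame \cite[II.3.1.1]{Ham}. The required right inverse is $(E_f+S_0R_f)(1+K_f)^{-1}$.
\end{proof}

The map $\Phi$ extends to a homogeneous symplectomorphism which carries $H$ to the norm of $e^{2f}g_0$. In particular it carries barriers to barriers.

\section{Removal of the resonant tori}

In this section we prove Theorem \ref{ThmMain}. Shrink $\mathcal U$ so that all the metrics $e^{2f(H)}g_0$ lie in the prescribed neighborhood of $g_0$.\medskip

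\noindent\textbf{The initial Hamiltonian.} Let $\mathbf n:Y\to\Sp$ be the oriented normal to the plane of the great circle. Put $q=\mathbf n_1^2-\mathbf n_3^2$ and $H^0=1+\varepsilon q\in\mathcal U$, with $\varepsilon>0$ small. Under the flow of $H^0$, the vector $\mathbf n$ obeys the equations of the Euler top, with first integral $q$.

The level $Z_0=\{q=0\}$ is connected. Its only ergodic measures are those of the closed orbits $\gamma=\{\mathbf n=(0,1,0)\}$ and $\iota\gamma$. The complement of $Z_0$ has four components, each consisting of invariant tori around a closed orbit. The map $\iota$ exchanges these components in pairs. Every modification below is made in two of them and copied by $\iota$, so the Hamiltonians remain even.

Let $\mathcal E\subset C(Y;\R)$ be the hyperplane of functions with the same mean on $\gamma$ and on $\iota\gamma$. It contains the even functions.\medskip

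\noindent\textbf{Integrable families.} Consider a smooth family $H_\tau\in\mathcal U$, with $\tau$ in an open subset of a Euclidean space. We call it \emph{integrable} if for each $\tau$ the space $Y$ is partitioned into compact connected invariant sets, the \emph{leaves}, which are permuted by $\iota$ and have the following properties.

\begin{itemize}
\item[(L1)] Finitely many leaves are designated as singular. One is $Z_0$, near which $H_\tau$ is a constant multiple of $H^0$. Each of the others carries a unique invariant measure.

\item[(L2)] The remaining, regular, leaves fill finitely many open sets $\T^2\times(0,1)$. Around each regular leaf of $H_\tau$ there is a chart depending smoothly on $\tau'$ near $\tau$. In this chart $H_{\tau'}$ is a function of $I$, and the tori $\arg I=\text{const}$ are regular leaves.
\end{itemize}

The charts for $H^0$, and for the new tori created below, come from the homogeneous action-angle theorem \cite{CdV2}. The leaves of $H_\tau$ form a finite graph. We shall often use the following semicontinuity property.

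\begin{itemize}
\item[(S)] If $\tau_k\to\tau$ and $C_k$ is a leaf of $H_{\tau_k}$, then a subsequence accumulates on a single leaf $C$ of $H_\tau$, and along it $\limsup\osc(a,C_k)\le\osc(a,C)$.
\end{itemize}

Indeed, a Hausdorff limit of the $C_k$ is connected. By (L2), it is either a regular leaf or contained in the union of the singular leaves. The inequality holds because limits of invariant measures are invariant. For the same reason, a bound $\osc(a,\mathcal K)<\eta$ persists for nearby Hamiltonians and for invariant sets in a small neighborhood of $\mathcal K$.\medskip

\noindent\textbf{Parameters.} A \emph{stage} of the construction consists of the following data.

\begin{itemize}
\item An integrable family $H_\tau$.
\item Finitely many \emph{retained barriers}. These are regular leaves depending smoothly on $\tau$, each with a fixed Diophantine frequency direction.
\item Some \emph{marked} coordinates $\tau_i$, with integers $n_i$. A parameter is \emph{good} if $(f(H_\tau),\partial_{\tau_i}f(H_\tau))$ satisfies $(R_n)$ for all marked $i$ and all $n\ge n_i$.
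\item A good \emph{base point} $\tau^*$, which is a Lebesgue density point of the good set.
\end{itemize}

We start with the constant family $H^0$, with no barriers and no marked coordinates. Every later family is an extension $H_{\tau,\sigma}$ of the previous one, with $H_{\tau,0}=H_\tau$. Near each retained barrier and each old singular leaf, $H_{\tau,\sigma}$ will be a constant multiple of $H_\tau$.

\begin{lemma}\label{LemExt}
For any smooth extension, a new base point can be chosen arbitrarily close to $(\tau^*,0)$ and outside any given null set. If $\sigma$ is a scalar, we may require $\sigma>0$, and we may add $\sigma$ to the marked coordinates.
\end{lemma}

\begin{proof}
Let $O$ be a small cube around $\tau^*$, and let $c>0$ be the measure of its good part. By Lemma \ref{LemRep} and Fubini's theorem there is $n^*$ such that, for every small $\sigma$, the conditions with $n>n^*$ exclude a subset of $O$ of measure less than $c/4$. The finitely many other conditions are open. By Fatou's lemma they hold, for small $\sigma$, on a subset of $O$ of measure greater than $c/2$. So the good set has positive measure in $O\times\{\sigma\}$ for every small $\sigma$, and we choose a density point of it in the required region.

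To mark $\sigma$, use Lemma \ref{LemRep} and the Borel--Cantelli lemma. Almost every parameter satisfies $(R_n)$ in the direction $\sigma$ for all large $n$. A sufficiently large threshold therefore leaves a good set of positive measure in that region.
\end{proof}

\noindent\textbf{The inductive step.} Fix $a\in\mathcal E$ and $\eta>0$. The first of the following four operations is auxiliary, and is used in the second and the third.\medskip

\emph{1. Creating twist.} In a chart write $H_\tau=|I|e^{u(\theta)}$, with $\theta=\arg I$. The frequency has direction $\Omega(\theta)=\theta+\arctan u'(\theta)$. A regular leaf is \emph{resonant} if this direction is rational, and \emph{twisted} if $\Omega'\ne0$ on it.

Let $\mathcal K$ be a compact union of regular leaves of $H_{\tau^*}$, disjoint from the retained barriers. Cover it by finitely many charts which avoid those barriers. For each chart, multiply $H_\tau$ by
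\[
\exp\big(\chi(\theta)(\sigma_1\theta+\sigma_2\theta^2)\big),
\]
where $\sigma_1,\sigma_2$ are new parameters and the cutoffs $\chi$ equal one on open bands that cover $\mathcal K$. The leaves do not change.

On such a band and for fixed $\theta$, the map $(\sigma_1,\sigma_2)\mapsto(u',u'')$ is an affine isomorphism. By the theorems of Sard and Fubini, for almost every parameter all rational directions are regular values of $\Omega$, and $\Omega'\ne0$ almost everywhere. Choose the new base point with these properties by Lemma \ref{LemExt}. Then, in a fixed neighborhood of $\mathcal K$, all resonant leaves are twisted and the twisted leaves are dense.\medskip

\emph{2. Inserting islands.} Call a leaf $C$ \emph{bad} if $\osc(a,C)\ge\eta$ or $\osc(a,\iota C)\ge\eta$. Since $a\in\mathcal E$, the bad leaves are regular and resonant. By (S), their union is compact. Apply operation 1 to a compact neighborhood of this union. By (S) again, all the bad leaves at the new base point, still denoted by $\tau^*$, are twisted.

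These leaves are finite in number. To see this, let distinct leaves tend to a twisted resonant one. Each fixed nonzero integer vector is eventually not orthogonal to their frequencies. Their invariant measures therefore tend to the Haar measure, and they are eventually not bad.

Choose disjoint thin bands around the bad leaves, avoiding the retained barriers. After an integral change of basis, in each band we have
\[
H_\tau=I_2\,k_\tau(y),\qquad y=I_1/I_2,\qquad I_2>0,
\]
where $k_\tau$ has exactly one critical point $y_\tau$, which is nondegenerate. Take a cutoff $\chi$ with small support, equal to one near $0$, and set
\[
H_{\tau,\sigma}=I_2\,k(\varphi_1,y),\qquad k(\varphi_1,y)=k_\tau(y)+\sigma\chi(y-y_\tau)\cos\varphi_1 .
\]
The equations of motion are
\[
\dot\varphi_1=\partial_yk,\qquad\dot y=-\partial_{\varphi_1}k,\qquad\dot\varphi_2=k-y\,\partial_yk .
\]
For small $\sigma>0$, the function $k$ has the phase portrait of a pendulum, with one center and one saddle. As new leaves we take the products of the components of its level sets with the $\varphi_2$ circle. Two are singular: the closed orbit over the center, and the separatrix. The only invariant measure on the separatrix is that of the closed orbit over the saddle. The family is thus integrable for $\sigma>0$.

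We claim that it has no bad leaves when $(\tau,\sigma)$ is near $(\tau^*,0)$ and $\sigma>0$. Otherwise there are parameters tending to $(\tau^*,0)$ and regular leaves $C_j$, carrying invariant measures $\nu_j,\nu_j'$ whose means of $a$ differ by at least $\eta$. By (S), the $C_j$ eventually lie in the bands. Along a subsequence they accumulate on a connected subset of a level set of $k_{\tau^*}$, hence on one old torus. That torus is bad, so it is $\{y=y_{\tau^*}\}$.

The measures $\nu_j$ and $\nu_j'$ have the same projection on the $(\varphi_1,y)$ cylinder, namely the invariant measure of a periodic orbit of the pendulum. Their limits also have the same projection. But the flow on the limiting torus is a rotation in $\varphi_2$, so an invariant measure is determined by that projection. The two limits coincide, which is a contradiction. By Lemma \ref{LemExt}, we can now choose a base point with no bad leaves.\medskip

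\emph{3. Choosing barriers.} Every leaf now has a saturated neighborhood on which $\osc(a,\cdot)<\eta$. Subdivide the graph of leaves finely, by an $\iota$-invariant finite set of regular leaves distinct from the retained barriers. We obtain
\begin{equation}\label{cells}
\osc(a,\mathcal K)<\eta\quad\text{for every cell }\mathcal K\text{ of the subdivision.}
\end{equation}
This persists under small changes of the Hamiltonian and of the dividing tori. Apply operation 1 near those tori, and move each of them to a nearby twisted leaf with Diophantine frequency. By the implicit function theorem, these leaves continue smoothly in the parameters with the same frequency direction. Add them to the retained barriers.\medskip

\emph{4. Marking a parameter.} This operation is performed only if $a$ is even. On each singular leaf and each retained barrier, all invariant measures give $a$ the same mean. Define a function $b$ on the graph of leaves by giving it these values at these points. On each remaining interval let it be smooth, monotone, and locally constant outside a short compact subinterval. We may take $b$ even. By (L2), it extends to a smooth family $b_\tau\in C^\infty(Y)$, constant on the leaves of $H_\tau$.

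On each cell of (\ref{cells}), the values of $b$ lie between the extreme invariant means of $a$. Hence $|\int(a-b)\,d\nu|<\eta$ for every ergodic measure $\nu$, and so for every invariant one. Set $H_{\tau,\sigma}=e^{-\sigma b_\tau}H_\tau$, which has the same leaves, and mark $\sigma$ by Lemma \ref{LemExt}. At the new base point we have
\begin{equation}\label{marked}
\max_{\nu\text{ invariant}}\Big|\int(a+\partial_\sigma H/H)\,d\nu\Big|<\eta .
\end{equation}
This is an open condition on $(H,\partial_\sigma H)$.\medskip

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Take a countable dense subset of $\mathcal E$ which contains a dense subset of the even functions. List it as a sequence $a^1,a^2,\dots$ in which each element occurs infinitely often. At the $k$th step, carry out the operations above with $a=a^k$ and $\eta=1/k$. Then record the following finitely many open conditions:

\begin{itemize}
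\item the bound (\ref{cells}), and the bound (\ref{marked}) if $a^k$ is even;
\item the conditions $(R_n)$ for all marked $i$ and $n_i\le n\le k$;
\item that the Hamiltonian lies in $\mathcal U$, and that the parameters introduced so far lie in the domain where the retained barriers and their charts are defined and the barriers are disjoint.
\end{itemize}

An extension changes the old coordinates of the base point by as little as we please. The same is true, in $C^\infty$, of the Hamiltonian at the base point and of its derivatives in the old parameters. Choosing the changes sufficiently small, we make all these objects converge to limits which satisfy every recorded condition. Let $H$ be the limiting Hamiltonian, and let $\dot H_i$ be the limiting derivative in the marked direction $i$.

The chart of a retained barrier depends on finitely many coordinates, so it converges. Near that barrier, every later Hamiltonian is a constant multiple of a member of the family in which the barrier was chosen. In the limit this identity holds to infinite order on the torus, which is therefore a barrier for $H$. In the same way, $\gamma$ and $\iota\gamma$ remain closed orbits with unchanged invariant measures.

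Put $g=e^{2f(H)}g_0$, $\Phi=\Phi(H)$ and $\gamma_0=\Phi(\gamma)$. By (\ref{cells}) and density, $a\circ\Phi^{-1}$ is confined for every $a\in\mathcal E$. The functions $w_i=Df(H)\dot H_i$ satisfy $(R_n)$ for all $n\ge n_i$. By (\ref{speed}), (\ref{marked}) and density, every even function is resolved.

A symbol as in i) is a uniform limit of finite sums $\sum\chi_j(\|\xi\|_x)a_j$ with $a_j$ even. A symbol as in ii) is such a limit with $a_j\circ\Phi\in\mathcal E$. The averaging formula passes to uniform limits, so Proposition \ref{PropAv} proves i) and ii). Formula (\ref{dens}) follows from (A), by taking the symbols $\chi(\|\xi\|_x)a(x)$ and letting $\chi$ increase to $1$ on $(0,\infty)$.

Finally, let two closed geodesics have different images. Some $a\in C(\Sp)$ has different means on them. Since $a$ is confined, they lie in different cells of some set of barriers. A barrier contains no closed orbit, so no continuous family of closed geodesics joins them. This proves iii).
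\end{proof}

\section{Proof of Theorem \ref{ThmConv}}

We use four results on the topology of the two-sphere. A \emph{continuum} is a compact connected set.

\begin{itemize}
\item[(T1)] If an invariant continuum of an area and orientation preserving homeomorphism contains no periodic point, then its complement consists of two discs, and it has a single rotation number, which is irrational \cite{Ko,FL}.

\item[(T2)] The quotient of the sphere by a nontrivial upper semicontinuous partition into nonseparating continua is a sphere \cite{Mo}. The quotient map is a homotopy equivalence.

\item[(T3)] An orientation preserving homeomorphism with equicontinuous iterates is conjugate to a rotation (Ker\'ekj\'art\'o; see \cite{Kol}).

\item[(T4)] A nonseparating invariant continuum of an orientation preserving homeomorphism contains a fixed point \cite{CL}.
\end{itemize}

By Theorem \ref{ThmCrit}, all Birkhoff averages on $S^*\Sp$ converge uniformly. The measures $m(\rho):a\mapsto\av a(\rho)$ thus depend continuously on $\rho$ and are constant along orbits. From $a_T(\iota\rho)=(a\circ\iota)_T(\phi_{-T}\rho)$ we also get $m(\iota\rho)=\iota_*m(\rho)$.

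Take a simple closed geodesic, and let $\mathbf A$ be the open annulus of unit vectors along it which point into one of the two discs that it bounds. Since the curvature is positive, $\mathbf A$ is a global surface of section with bounded return time \cite[Chapter VI]{Bi}. The return map $F$ is isotopic to the identity and preserves an area form, which we normalize to total area one. Adding the two ends of $\mathbf A$ gives a sphere $\Sigma$, to which $F$ and $m$ extend continuously.

For $z\in\mathbf A$, let $Rz$ be the opposite of the vector with which the geodesic of $z$ first leaves the disc. Then $R$ is an area preserving involution of $\Sigma$, and
\[
RFR=F^{-1},\qquad m\circ F=m,\qquad m\circ R=\iota_*m .
\]
It exchanges the ends. It has no fixed point, since no geodesic contains both a vector and its opposite. So $R$ reverses the orientation of $\Sigma$ and acts trivially on $H_1(\mathbf A)$.

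We call the connected components of the level sets of $m$ in $\Sigma$ \emph{pieces}. They are continua, and they are permuted by $F$ and $R$. A Hausdorff limit of pieces is contained in a piece.\medskip

\noindent\textbf{Every piece has a complementary component of area greater than $1/2$.} Suppose that a piece $C$ has none. It is then the only such piece. Indeed, if $C'$ is another piece, the component of $\Sigma\setminus C$ containing $C'$ and the component of $\Sigma\setminus C'$ containing $C$ cover $\Sigma$ and overlap. Hence $FC=RC=C$.

A periodic point $z\in C$ would give $m(z)=m(Rz)$, which is impossible because these measures are carried by disjoint closed orbits. So (T1) applies to $C$. Every involution of an open disc has a fixed point, so $R$ exchanges the two complementary discs. It follows that $C$ separates the ends of $\mathbf A$. Since $RFR=F^{-1}$, its rotation number satisfies $\varrho=-\varrho$ modulo $1$. This contradicts (T1).\medskip

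\noindent\textbf{A quotient sphere.} Let $U_C$ be the large complementary component of a piece $C$. The set $\widehat C:=\Sigma\setminus U_C$ is a nonseparating continuum, and $\widehat C\setminus C$ is open. If a piece $C'$ lies in a small component $O$ of $\Sigma\setminus C$, then $\widehat{C'}\subset O$, because $\Sigma\setminus O$ is connected and has area greater than $1/2$. Thus two distinct sets $\widehat C$ are either disjoint, or one lies in the interior of the other.

If pieces $C_k$ accumulate on a piece $C$, then the sets $\widehat C_k$ accumulate on $\widehat C$. Indeed, each continuum in $U_C$ of area greater than $1/2$ eventually lies in $U_{C_k}$, and the interiors of such continua exhaust $U_C$. Maximizing the area, we conclude that every point lies in a maximal set $\widehat C$. The maximal sets form an upper semicontinuous partition. By (T2), the quotient $\bar\Sigma$ is a sphere, and $F$ induces an orientation preserving homeomorphism $\bar F$ of it.

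Let $E$ be the union of the pieces $C$ for which $\widehat C$ is maximal. Its complement is the union of the open sets $\widehat C\setminus C$, so $E$ is compact. The map $E\to\bar\Sigma$ is onto and its fibers are pieces. Hence $m|_E$ induces a continuous map $\bar m$ on $\bar\Sigma$, with $\bar m\circ\bar F=\bar m$. The preimage in $E$ of a continuum is connected, so $\bar m$ is constant on no continuum with more than one point.

By compactness, a continuum whose image under $\bar m$ has small diameter is itself small. Applying this to the iterates of short arcs, we see that the iterates of $\bar F$ are equicontinuous. By (T3), $\bar F$ is conjugate to a rotation. The rotation has finite order $p$, since otherwise $\bar m$ would be constant on circles.\medskip

\noindent\textbf{Conclusion.} All but countably many pieces in $E$ satisfy $\widehat C=C$. By (T4), each of these contains a fixed point of $F^p$. The compact set $E_0:=E\cap\operatorname{Fix}(F^p)$ therefore maps onto $\bar\Sigma$.

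Two periodic points with the same measure $m$ lie on the same orbit. So the fibers of $E_0\to\bar\Sigma$ are finite, and they are single points except possibly over the two poles of the rotation. Let $Q$ be the finite union of the fibers over the poles. Then $E_0\setminus Q$ is homeomorphic to a twice punctured sphere, and by invariance of domain it is open in $\Sigma$. It is also closed in the connected set $\Sigma\setminus Q$. Hence $E_0=\Sigma$. Thus $F^p$ is the identity, and every geodesic is closed.\ \rule{0.5em}{0.5em}

\end{document}
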